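# The exact range of uniqueness for end sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calcut and Gompf proved that, in dimensions n ≥ 4, attaching 1-handles at infinity to Mittag-Leffler ends does not depend on the choice of rays. We prove the converse for every end of every manifold: at an end that is not Mittag-Leffler, uniqueness already fails for the sum with two copies of one contractible manifold. We also extend their theorem to a strictly larger class of ends, provided each new end receives only one foot of a handle. Finally, we answer two open questions. A fixed pair of contractible open n-manifolds can have continuum many end sums up to proper homotopy equivalence. A fixed one-ended 4-manifold has continuum many homeomorphic but nondiffeomorphic end sums with any given small exotic ℝ⁴.

## 1. Introduction

Throughout, $n\ge4$ and CAT is DIFF, PL or TOP, with the conventions of [CG]. A *ray* is a proper map from $[0,\infty)$, and $\simeq$ denotes proper homotopy. A *multiray* is a countable, locally finite family of disjoint CAT embedded rays in the interior. Any countable family of rays can be truncated and put in general position to give a multiray.

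A 1-handle at infinity is attached along two rays, its *feet*. One deletes the interiors of closed tubes $[0,\infty)\times D^{n-1}$ about them and glues the two resulting copies of $\mathbb R^{n-1}$. When the feet lie in different manifolds, this is the *end sum* $\natural$.

Let $\beta$ be a ray to an end $\epsilon$. Let $U_1\supset U_2\supset\cdots$ be a basis of connected open neighborhoods of $\epsilon$ with $\beta[i,\infty)\subset U_i$. The groups $G_i=\pi_1(U_i,\beta(i))$ form a tower, with base points moved along $\beta$. The end is *Mittag-Leffler* (ML) if the $U_i$ can be chosen so that $G_i$ and $G_{i+1}$ have the same image in $G_{i-1}$ for all $i\geq2$. It is *stable with group $P$* if the tower is pro-isomorphic to the constant tower $P$. Stable ends are ML.

### Previous results

**Theorem 0** (Calcut–Gompf [CG, Theorems 1.1 and 4.6]). *Let $X$ be a possibly disconnected CAT $n$-manifold. The result of attaching countably many 1-handles at infinity to oriented ML ends depends only on the pair of ends for each handle, and on whether the orientations agree. Feet at other oriented ends may be allowed if the proper homotopy class of the multiray they form is fixed.*

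Nonuniqueness was known through special examples. Calcut and Haggerty [CH] found end sums of one-ended manifolds with different proper homotopy types. Further examples, including nondiffeomorphic PL homeomorphic sums in high dimensions, appear in [CG, §3]. Calcut, Guilbault and Haggerty [CGH] obtained uncountably many proper homotopy types from one pair of 4-manifolds, using cup products at infinity.

To my knowledge, no converse to Theorem 0 was known, and the following questions have remained open.

1. Is the end sum of contractible open $n$-manifolds well defined? [CGH, Question 1.1]
2. Can the diffeomorphism type of the sum of a one-ended 4-manifold with a fixed exotic $\mathbb R^4$ depend on the ray? [CG, Question 1.2], [CGH, Question 1.2]

### New results

**Theorem A (converse).** *For every CAT $n$-manifold $X$ there is a smooth contractible open $n$-manifold $T$, with stable end, that has the following properties at every non-ML end $\epsilon$ of $X$, for any choice of orientations.*

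1. *The end sums of $X$ with $k$ copies of $T$ at $\epsilon$ realize at least as many proper homotopy types as there are partitions of $k$.*
2. *The end sums with countably infinitely many copies realize $2^{\aleph_0}$ proper homotopy types.*

*Consequently, an oriented end of $X$ is ML if and only if the oriented sum with two copies of $T$ at that end is independent of the rays.*

When an end receives only one foot, the ML hypothesis can be weakened. In the notation above, suppose we are given disjoint CAT collars $\Sigma_i\times[0,1]\subset U_i$ of closed hypersurfaces. Suppose $\beta$ meets the $i$-th collar in a single fibre $\{p_i\}\times[0,1]$, beginning at $\beta(i)$. Let $D_i\subset G_i$ consist of the traces of $p_i$ under CAT isotopies of $\Sigma_i$ from the identity to the identity. We allow $\Sigma_i=\emptyset$, with $D_i=1$.

Call $\epsilon$ *twist-ML* if these data can be chosen so that $G_i$ and $D_iG_{i+1}$ have the same image in $G_{i-1}$ for all $i\ge2$. Every ML end is twist-ML.

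**Theorem B (extension).** *The first assertion of Theorem 0 remains true if each end used is either ML, or is twist-ML and receives only one foot. For every $n\geq 4$ there are one-ended open subsets of $S^n$ whose end is twist-ML but not ML.*

So "two copies" in Theorem A and "one foot" in Theorem B are both optimal. The next two theorems answer Questions 1 and 2.

**Theorem C.** *For every $n\ge4$ there are smooth contractible open $n$-manifolds $X$ and $C$, with $C$ the interior of a compact manifold, whose oriented end sums $X\natural C$ realize $2^{\aleph_0}$ proper homotopy types.*

Call a smooth 4-manifold *small* if each relatively compact open subset embeds smoothly in $S^4$. Small exotic $\mathbb R^4$'s exist [DF]. Let $M_j=S^1\times S^1\times F_j$, where $F_j$ is the closed oriented surface of genus $j$.

**Theorem D.** *The one-ended 4-manifold $X=(S^1\times\mathbb R^3)\,\#\,M_1\,\#\,M_2\,\#\cdots$ contains rays $\gamma_J$, indexed by the subsets $J\subset\mathbb N$, with the following property. For every small exotic $\mathbb R^4$, denoted $R$, the oriented sums $X\natural_{\gamma_J}R$ and $X\natural_{\gamma_{J'}}R$ are diffeomorphic if and only if $J$ and $J'$ differ by a finite set. All these sums are homeomorphic to $X$.*

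Even the existence of homeomorphic, nondiffeomorphic end sums in dimension 4 is listed as unknown in [CGH]. Some hypothesis on $R$ is needed, because sums with the universal $\mathbb R^4$ of Freedman and Taylor do not depend on the ray (see [CG, §5]).

## 2. Preliminaries

Call a group *indecomposable* if it is not trivial, infinite cyclic, or a nontrivial free product. A noncyclic group with nontrivial center is indecomposable. We use the following standard facts about free products.

**(K)** Every indecomposable subgroup is conjugate into exactly one factor (Kurosh). If $A$ is a factor and $gAg^{-1}\cap A\ne1$, then $g\in A$. An indecomposable subgroup that meets a conjugate of a factor nontrivially lies in that conjugate.

For rays $\alpha,\alpha'$ with tails in $U$, let $\pi(U;\alpha,\alpha')$ be the set of homotopy classes of paths in $U$ from the tail of $\alpha$ to the tail of $\alpha'$. For $u=(u_i)\in\prod G_i$, let $\beta_u$ be the ray obtained from $\beta$ by inserting a loop in $U_i$ representing $u_i$ at $\beta(i)$, for each $i$.

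Parts (a) and (b) below are standard [Ge, §16.1]. Part (c) is a form of a theorem of McGibbon and Møller [MM].

**Lemma 1.**

(a) *Rays $\alpha,\alpha'$ to $\epsilon$ are properly homotopic if and only if $\varprojlim\pi(U_i;\alpha,\alpha')\neq\emptyset$.*

(b) *Every ray to $\epsilon$ is properly homotopic to some $\beta_u$. If $\beta_u\simeq\beta_v$, there are $z_i\in G_i$ with $z_iu_i=v_iz_{i+1}$ in $G_i$ for all $i$. Conversely, if such equations hold in $G_{i-1}$ for all large $i$, then $\beta_u\simeq\beta_v$.*

(c) *A non-ML end has $2^{\aleph_0}$ proper homotopy classes of rays.*

(d) *Two multirays are properly homotopic if their corresponding rays are.*

*Proof.* (a) The tracks of a proper homotopy give a compatible family of paths. Conversely, represent a compatible family by paths in $U_i$ from $\alpha(t_i)$ to $\alpha'(t_i)$, with $t_i\to\infty$. Fill the square between the $i$-th and $(i+1)$-st paths inside $U_i$.

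(b) Reparametrize the ray so that $[i,\infty)$ maps into $U_i$, and drag its value at $i$ to $\beta(i)$ within $U_i$. This gives a ray properly homotopic to some $\beta_u$. The equations express compatibility of the paths $z_i$ from $\beta_v$ to $\beta_u$, so (a) applies. For the converse, regard $z_i$ as a path in $U_{i-1}$.

(c) After passing to a subsequence, the images $I_j$ of $G_j$ in $G_1$ strictly decrease. Choose $g_j\in G_j$ with image outside $I_{j+1}$, and consider sequences with $u_j\in\{1,g_j\}$. The cosets $u_1\cdots u_jI_{j+1}$ determine $u$. If $\beta_u\simeq\beta_v$, then
$$z_1u_1\cdots u_jI_{j+1}=v_1\cdots v_jI_{j+1}\quad\text{for all }j.$$
Since $G_1$ is countable, each proper homotopy class contains only countably many of these sequences.

(d) A multiray is properly homotopic to any truncation of itself. Truncate the $m$-th homotopy so that it misses the $m$-th member of a compact exhaustion. The combined homotopy is proper. ∎

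## 3. Proof of Theorem B

Let $\epsilon$ be twist-ML and let $\alpha\simeq\beta_u$ be a ray to it. Put $z_2=1$. Given $z_i\in G_i$, the hypothesis supplies $d_i\in D_i$ and $z_{i+1}\in G_{i+1}$ with $z_iu_i=d_iz_{i+1}$ in $G_{i-1}$. By Lemma 1(b), $\alpha\simeq\beta_d$, where $d_1=1$.

Represent $d_i$ by an isotopy $h_{i,t}$ of $\Sigma_i$ that is the identity for $t$ near $0$ and $1$. The *twist* $(p,t)\mapsto(h_{i,t}(p),t)$ is a CAT homeomorphism supported in the $i$-th collar. The product of these twists sends $\beta$ to a ray properly homotopic to $\beta_d\simeq\alpha$. This remains true if finitely many twists are omitted.

Now let $\epsilon_1,\epsilon_2,\dots$ be the non-ML ends used, with base rays $\beta_m$ and feet $\alpha_m$. These ends are distinct. Inductively discard finitely many collars for $\epsilon_m$ so that the remaining ones miss the following:

- the $m$-th member of a compact exhaustion;
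- the base rays and collars for $\epsilon_1,\dots,\epsilon_{m-1}$.

The remaining collars are disjoint and locally finite. The corresponding twists define a CAT homeomorphism $h$ of $X$. Each $\beta_m$ meets the collars for the other ends in a compact set, so $h\beta_m\simeq\alpha_m$. Every neighborhood of every end contains an open set on which $h$ is the identity. Thus $h$ fixes all ends and preserves their orientations.

Transporting the handle data by $h^{-1}$ does not change the resulting manifold, and it puts the foot at $\epsilon_m$ in the fixed class $[\beta_m]$. Lemma 1(d) and Theorem 0 now give uniqueness.

For the examples, take nested solid tori $N_i\cong S^1\times D^{n-1}$ in $S^n$. Let $N_{i+1}$ be a tubular neighborhood of a circle winding twice around the interior of $N_i$. Put $X=S^n\setminus\bigcap N_j$ and $U_i=X\cap\operatorname{int}N_i$.

Circles have codimension at least 3. So for $j>i$ the set $\operatorname{int}N_i\setminus N_j$ is connected and has the fundamental group of $N_i$. Hence $X$ is one-ended, with tower
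$$\mathbb Z\xleftarrow{2}\mathbb Z\xleftarrow{2}\cdots,$$
which is not ML. Take $\Sigma_i\cong S^1\times S^{n-2}$ parallel to $\partial N_i$, and a base ray crossing each $\Sigma_i$ once. Rotation of the circle factor shows $D_i=G_i$, so the end is twist-ML. ∎

## 4. Recovering rays from an end sum

Let $T$ be a contractible open $n$-manifold whose unique end is stable with group $P$. Fix a ray in $T$ with tube $N$. For a multiray $\gamma=(\gamma_s)_{s\in I}$ in $X$ with tubes $N_s$, let $Z=X\natural_\gamma T$ be the sum with one copy of $T$ along each $\gamma_s$. We regard $\gamma_s$ as a ray in $Z$ by pushing it into $\partial N_s$. A superscript $\circ$ denotes removal of the interiors of the tubes.

### Standard neighborhoods

Choose a finite set $F\subset I$, a number $t>0$, and compact sets $E\subset X$ and $E'\subset T$ such that:

- $E$ meets $N_s$ in $[0,t]\times D^{n-1}$ for $s\in F$, and misses the other tubes;
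- $E'$ meets $N$ in $[0,t]\times D^{n-1}$, and $T\setminus E'$ is connected.

Any compact sets can be enlarged to such $E$ and $E'$. Put $W_s=T\setminus E'$ for $s\in F$, and $W_s=T$ otherwise. For a component $U$ of $X\setminus E$, put
$$V=U^\circ\cup\bigcup_{N_s\cap U\ne\emptyset}W_s^\circ\ \subset Z,\qquad U(V)=U,\qquad Q_s(V)=\pi_1W_s .$$
These *standard* sets $V$ give a neighborhood basis of each end of $Z$. In particular the ends of $Z$ correspond to those of $X$.

The removed parts of the tubes are contractible. The gluing hypersurfaces are $(t,\infty)\times S^{n-2}$ or $\mathbb R^{n-1}$, so they are simply connected. Van Kampen's theorem gives
$$\pi_1V=\pi_1U(V)*\mathop{\ast}_s Q_s(V).\tag{1}$$
When the compact sets are enlarged, the inclusions respect the factors up to conjugacy.

Applied to path classes, van Kampen's theorem also gives maps
$$\pi(U;\gamma_r,\gamma_s)\to\pi(V;\gamma_r,\gamma_s)\to\pi(U;\gamma_r,\gamma_s)$$
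that commute with inclusions. The second map kills all the $Q$ factors. By Lemma 1(a),
$$\gamma_r\simeq\gamma_s\text{ in }Z\iff\gamma_r\simeq\gamma_s\text{ in }X.\tag{2}$$

As $V$ shrinks to the end of $\gamma_s$, stability gives compatible homomorphisms
$$\iota_s:P\to Q_s(V)\subset\pi_1(V,\gamma_s).$$
They are injective for small $V$. For each $V_0$ and all sufficiently small $V_1$, the image of $Q_s(V_1)$ in $Q_s(V_0)$ is $\iota_s(P)$.

### Foreign groups

The groups at infinity of $X$ may themselves contain copies of $P$. A counting argument handles this.

Fix a countable family $\mathcal U$ of connected open subsets of $X$ that contains a neighborhood basis of every end. Let $U'\subset U$ belong to $\mathcal U$. Call a subgroup of $\pi_1U'$ *admissible* if it is indecomposable and injects into $\pi_1U$. Call an admissible subgroup $A$ *saturated* if, for every admissible $B$ with $A\cap B\ne1$, the image of $B$ in $\pi_1U$ lies in the image of $A$.

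An indecomposable group is *foreign to $X$* if it is not isomorphic to a saturated subgroup for any such pair $U'\subset U$.

**Lemma 2.** *Up to isomorphism, all but countably many indecomposable groups are foreign to $X$.*

*Proof.* Fix a pair $U'\subset U$. Two saturated subgroups with a common nontrivial element have the same image in $\pi_1U$, so they are isomorphic. There are countably many pairs, and each $\pi_1U'$ is countable. ∎

**Proposition 3.** *Suppose $P$ is indecomposable and foreign to $X$. Let $f:X\natural_\gamma T\to X\natural_{\gamma'}T$ be a proper homotopy equivalence. Then there is a bijection $\sigma:I\to I'$ of index sets with $f\gamma_s\simeq\gamma'_{\sigma(s)}$ for all $s$.*

*Proof.* Let $g$ be a proper homotopy inverse. Fix $s$, put $\delta=f\gamma_s$, and let $\eta$ be the end of $\delta$. For standard neighborhoods $V'$ of $\eta$ we have compatible homomorphisms
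$$\phi_{V'}=f_*\iota_s:P\to\pi_1(V',\delta).$$
Since $g_*\phi$ is conjugate to $\iota_s$, these are injective for small $V'$. By (K), $\phi_{V'}(P)$ is then conjugate into exactly one factor of (1). Inclusions respect the factors. So this factor is either $\pi_1U(V')$ for all small $V'$, or $Q_{s'}(V')$ for one fixed $s'$ and all small $V'$.

*Step 1: the first case is impossible.* Suppose it holds. Make the following choices in order.

1. Choose $V'_0$ with $\phi_{V'_0}$ injective. Choose a neighborhood $U\in\mathcal U$ of $\eta$ inside $U(V_0')$, and then $V_1'\subset V_0'$ with $U(V_1')\subset U$.
2. Choose standard neighborhoods $V_1\subset V_0$ of the end of $\gamma_s$ such that $f(V_0)\subset V_1'$ and $Q_s(V_1)$ has image $\iota_s(P)$ in $Q_s(V_0)$.
3. Choose $V_2'\subset V_1'$ such that $g(V_2')\subset V_1$ and $fg|V_2'$ is homotopic in $V_1'$ to the inclusion. Choose a neighborhood $U'\in\mathcal U$ of $\eta$ inside $U(V_2')$.

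Up to conjugation, the inclusion-induced map $\pi_1U'\to\pi_1U$ factors as
$$\pi_1U'\xrightarrow{\ a\ }\pi_1V_1\longrightarrow\pi_1V_0\xrightarrow{\ b\ }\pi_1U.\tag{3}$$
Here $a$ is the map to $\pi_1U(V_2')\subset\pi_1V_2'$ followed by $g_*$. The map $b$ is $f_*$, followed by the retraction onto $\pi_1U(V_1')$ and the map to $\pi_1U$.

Apply the supposition in a neighborhood $V'$ with $U(V')\subset U'$. This gives a homomorphism $\psi:P\to\pi_1U'$ that induces $\phi_{V_2'}$ up to conjugation. Since $\phi_{V_0'}$ is injective, $A=\psi(P)$ is admissible and isomorphic to $P$. After conjugating $a$, we have $a\psi=\iota_s$.

Let $B$ be admissible with $A\cap B\ne1$. By (3), $a$ is injective on $B$. So $a(B)$ is indecomposable and meets $Q_s(V_1)$ nontrivially. By (K), $a(B)\subset Q_s(V_1)$. The image of $B$ in $\pi_1V_0$ therefore lies in $\iota_s(P)$, which is the image of $A$. Applying $b$ shows that $A$ is saturated. This contradicts foreignness.

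Thus the second case holds, and we put $\sigma(s)=s'$.

*Step 2: $\delta\simeq\gamma'_{s'}$.* The factor $Q_{s'}(V')$ occurs for all small $V'$, so $\gamma'_{s'}$ converges to $\eta$. For small $V'$, consider
$$\Lambda(V')=\{w\in\pi(V';\delta,\gamma'_{s'}):\ w^{-1}\phi_{V'}(P)w\subset Q_{s'}(V')\}.$$
By (K), this is a single coset $wQ_{s'}(V')$. Inclusions map these sets into one another. The tower of groups $Q_{s'}(V')$ is ML, so the images of the later sets in any given one stabilize. Along a cofinal sequence, the stable images form a surjective tower of nonempty sets. Hence $\varprojlim\Lambda(V')\ne\emptyset$, and Lemma 1(a) applies.

*Step 3: $\sigma$ is bijective.* Define $\sigma':I'\to I$ in the same way using $g$. By stability, $f_*\iota_s(P)$ is conjugate into $\iota_{\sigma(s)}(P)$ in every small neighborhood. Applying $g_*$ shows that $\iota_s(P)$ is conjugate into the factor indexed by $\sigma'\sigma(s)$. So $\sigma'\sigma=\mathrm{id}$. By symmetry $\sigma\sigma'=\mathrm{id}$. ∎

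## 5. Contractible summands and the proof of Theorem A

**Lemma 4.** *Let $C$ be the interior of a compact contractible smooth $n$-manifold with boundary $\Sigma$, and put $\Pi=\pi_1\Sigma$. Let $r_1,r_2,\dots$ be words in $\Pi*\langle x_1,x_2,\dots\rangle$ such that:*

1. *$r_i$ involves no $x_j$ with $|i-j|>1$;*
2. *the exponent sum of $x_j$ in $r_i$ is $\pm\delta_{ij}$;*
3. *$\Pi$ and the $r_i$ together normally generate the whole group.*

*Then there is a smooth contractible open $n$-manifold with a basis of connected neighborhoods of infinity $O_k$ whose tower, along a suitable ray, is*
$$G_k=\langle\, \Pi,\ x_j\ (j\ge k)\mid\text{the }r_i\text{ involving no }x_j\text{ with }j<k\,\rangle,$$
*with the evident bonding maps.*

*Proof.* The end of $C$ has a collar $\Sigma\times[0,\infty)$, whose second coordinate we call height. Attach to $C\times[0,1]$, along $C\times\{1\}$, an orientable 1-handle $x_j$ at height $j$ beside a radial ray.

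Represent the $r_i$ by disjoint embedded loops missing the ray. If the indices occurring in $r_i$ range from $j$ to $j'$, keep its loop at heights in $(j-\frac12,j'+\frac12)$. The loops have trivial normal bundles, so we can attach 2-handles along them. The handles are locally finite, and we obtain an oriented manifold $W$ with $\partial W=C\sqcup M$.

The cellular chain complex of $(W,C)$ has $\partial r_i=\pm x_i$. Therefore both $H_*(W,C)$ and $H_c^*(W,C)$ vanish. Poincaré–Lefschetz duality gives $H_*(W,M)=0$, so $M$ is acyclic. The dual handles have indices $n$ and $n-1\ge3$, so $\pi_1M=\pi_1W$, which is trivial by condition 3. Thus $M$ is contractible.

To form $O_k$, take the part above height $k-\frac12$ after the 1-handles are attached. Delete the tubular neighborhoods of all the loops. Then complete the surgeries on those loops that lie entirely above that height. Deleting arcs and circles of codimension at least 3 changes neither connectedness nor $\pi_1$. Hence $\pi_1O_k=G_k$. ∎

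From now on, $P_0$ is the fundamental group of the Brieskorn sphere $\Sigma(2,5,7)$. This is a closed aspherical Seifert manifold. So $P_0$ has cohomological dimension 3, has a central element $z$ of infinite order, and is indecomposable.

The manifold $\Sigma(2,5,7)$ bounds a smooth compact contractible 4-manifold $C_4$ [AK]. For $n\ge5$, choose a ball $B^3\subset\partial C_4$ and form the spin
$$(C_4\times S^{n-4})\cup(B^3\times D^{n-3}).$$
It is contractible, and its boundary has group $P_0$ by van Kampen's theorem. Let $C$ denote the interior of this manifold, or of $C_4$ if $n=4$.

**Lemma 5.** *Uncountably many pairwise nonisomorphic indecomposable groups occur as the group of the stable end of a smooth contractible open $n$-manifold.*

*Proof.* Let $\mathcal P$ be a set of odd primes, and let $m_i$ be the product of its members that are at most $i$. Apply Lemma 4 to $C$ with
$$r_i=x_i^{-1}[z,x_{i+1}^{m_i}].$$
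The relation $r_k$ simply defines $x_k$, so each map $G_{k+1}\to G_k$ is an isomorphism. The end is stable with group $P=G_1$. Killing all $x_i$ retracts $P$ onto $P_0$, so $P_0\subset P$ and $P$ is not cyclic.

The subgroup $P_0$ normally generates $P$. If $P=A*B$, then $P_0$ is conjugate into one factor by (K), which forces the other factor to be trivial. So $P$ is indecomposable.

We claim that the inclusion $P_0\to P$ determines $\mathcal P$. For an odd prime $p$, let $L_p=\mathbb F_p[P_0]/(z+1)$. This is a nonzero module, being induced from the sign character of $\langle z\rangle$, and $z$ acts on it as $-1$.

Consider extensions to $P$ of the standard inclusion $P_0\to L_p\rtimes P_0$. Since $z$ is central in $P_0$, each $x_i$ must map to an element $v_i\in L_p$. The relations become $v_i=-2m_iv_{i+1}$. These have a nonzero solution exactly when $p$ divides only finitely many $m_i$, that is, when $p\notin\mathcal P$. This proves the claim.

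The finitely generated group $P_0$ has only countably many homomorphisms to any countable group. So each isomorphism type of $P$ arises from only countably many sets $\mathcal P$. ∎

**Proof of Theorem A.** By Lemmas 2 and 5, choose $T$ whose end group is indecomposable and foreign to $X$. Partition the index set of a multiray $\gamma$ by the proper homotopy classes of its rays in $X$. By Proposition 3 and (2), the proper homotopy type of $X\natural_\gamma T$ determines the multiset of block sizes.

If $\epsilon$ is not ML, Lemma 1(c) shows that every partition of a countable set is realized by a multiray to $\epsilon$. This gives assertion 1. For assertion 2, take any infinite set of positive integers and use one block of each size in that set. Orientations played no role. The final assertion follows from the case $k=2$ and Theorem 0. ∎

## 6. Proof of Theorem C

### The manifold X

Let $\Gamma$ be the figure-eight knot group. It has a one-relator presentation on two meridians $a,b$. It acts on $\mathbb H^3$ as a torsion-free lattice by Riley's representation [Ri]:
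$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\-\omega&1\end{pmatrix},\qquad\omega=e^{2\pi i/3}.$$

Change free basis to $x=a^2b^{-1}$ and $y=ab^{-1}$. Then $\Gamma=\langle x,y\mid r(x,y)\rangle$, where $r$ has exponent sum $0$ in $x$ and $\pm1$ in $y$. In particular, killing $x$ kills $\Gamma$. The traces of $x$ and $y$ are $2+2\omega$ and $2+\omega$, so both are loxodromic. Neither fixes $\infty$.

Neither is a proper power. For $x$, this holds because it generates $H_1(\Gamma)=\mathbb Z$. The conjugates of $y$ generate $[\Gamma,\Gamma]$, which is free of rank 2. If $y=u^k$ with $k\ge2$, then $u\in[\Gamma,\Gamma]$, and this free group would be generated by $k$-th powers, which is impossible.

It follows that $\langle x\rangle$ and $\langle y\rangle$ are the full stabilizers of their axes, so each is malnormal. Homology shows that $\langle x\rangle$ meets every conjugate of $\langle y\rangle$ trivially.

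Apply Lemma 4 to $\mathbb R^n$, with $r_1=x_1$ and $r_i=r(x_{i-1},x_i)$ for $i\ge2$. Call the resulting contractible manifold $X$. For $k\ge2$ its tower is
$$G_k=\Gamma_k*_{\langle x_{k+1}\rangle}\Gamma_{k+1}*_{\langle x_{k+2}\rangle}\cdots,\qquad \Gamma_k=\langle x_k,x_{k+1}\rangle\cong\Gamma,$$
with injective bonding maps.

The vertex groups have cohomological dimension 2 and the edge groups are infinite cyclic. So $G_k$ has cohomological dimension 2 and contains no copy of $P_0$. Taking $\mathcal U=\{O_k:k\ge2\}$, we see that $P_0$ is foreign to $X$. Thus Proposition 3 applies to sums of $X$ with the manifold $C$ of §5.

Let $\mathcal T$ be the Bass–Serre tree of $G=G_2$. Write $G(v)$ for the stabilizer of a vertex $v$. We need two facts.

**(T1)** Distinct vertex stabilizers meet nontrivially only when the vertices are adjacent, and then they meet in the cyclic edge group. Indeed, the preceding remarks on $x$ and $y$ show that no nontrivial element fixes two edges at a vertex.

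**(T2)** Every subgroup of $G$ isomorphic to $\Gamma$ fixes exactly one vertex. If it fixed none, the knot exterior would contain an essential orientable surface whose group lies in an edge stabilizer [CS, Proposition 2.3.1]. But a hyperbolic knot exterior has no essential sphere, disk or annulus. Uniqueness follows from (T1).

### The rays

For $u\in\Gamma$, let $d(u)$ be the distance between the axes of $x$ and $uyu^{-1}$. Since neither axis ends at $\infty$, we have $d(a^m)\to\infty$. Fix two elements of $\Gamma$ with different values of $d$. For each $k\ge2$ let $u_k\in\Gamma_k$ be one of them. This gives continuum many rays $\beta_u$, which we take to be embedded.

Put $c_k=u_2\cdots u_{k-1}$, with $c_2=1$. The tower of $X$ along $\beta_u$ is the nested sequence
$$H_k=c_kG_kc_k^{-1}\subset G.$$
The vertices $v_k=c_k\Gamma_k$ form a geodesic ray in $\mathcal T$. For $k\geq 3$, the two edge groups of this ray at $v_k$ have axes at distance $d(u_k)$, for the hyperbolic structure of $G(v_k)\cong\Gamma$.

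Let $\mathcal T_k$ be the subtree formed by the $H_k$-translates of the ray $v_k,v_{k+1},\dots$. The stabilizer of each of its vertices lies in $H_k$. These subtrees are nested. Their intersection is empty, since $\mathcal T_k$ contains only cosets of $\Gamma_j$ with $j\ge k$.

**Claim.** *If $X\natural_{\beta_u}C$ and $X\natural_{\beta_{u'}}C$ are properly homotopy equivalent, there is an integer $e$ with $d(u_k)=d(u'_{k+e})$ for all large $k$.*

Each class of this relation on two-valued sequences is countable, so the claim proves Theorem C.

*Proof of the claim.* By Proposition 3, the equivalence takes $[\beta_u]$ to $[\beta_{u'}]$. By (1), the towers $(H_k*P_0)$ and $(H'_k*P_0)$ are therefore pro-isomorphic. Represent the pro-isomorphism by a commutative ladder between subsequences. Its maps may be taken injective, since the bonding maps are.

By (K), every copy of $P_0$ in these groups is conjugate into the factor $P_0$. So the ladder descends to the quotients by the normal closures of $P_0$. This gives a pro-isomorphism $(H_k)\cong(H_k')$. In particular there are injections
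$$H_j\xrightarrow{\ \phi\ }H_l'\xrightarrow{\ \psi\ }G$$
whose composite is the inclusion. Moreover, for each $m$ we have $\phi(H_k)\subset H'_m$ for all large $k$.

For $k\ge j$, let $w_k$ be the unique vertex fixed by $\phi(G(v_k))$. This group preserves $\mathcal T'_l$, so $w_k\in\mathcal T'_l$ and $G(w_k)\subset H'_l$. The group $\psi(G(w_k))\cong\Gamma$ contains $G(v_k)$. By (T2) it equals $G(v_k)$. Hence $\phi(G(v_k))=G(w_k)$.

The $w_k$ are therefore distinct, and by (T1) consecutive ones are adjacent. So they form a geodesic ray, and $\phi$ matches the edge groups of $(v_k)$ with those of $(w_k)$.

The ray $(w_k)$ eventually lies in each $\mathcal T'_m$. It must share a tail with $(v_k')$, since otherwise the line joining their ends would lie in every $\mathcal T'_m$. Thus $w_k=v'_{k+e}$ for some $e$ and all large $k$.

By Mostow–Prasad rigidity, each isomorphism $\phi:G(v_k)\to G(w_k)$ is induced by an isometry of $\mathbb H^3$. It preserves the distance between the axes of the two edge groups, so $d(u_k)=d(u'_{k+e})$. ∎

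## 7. Proof of Theorem D

By [CG, Proposition 5.3], invariants such as embedded compact submanifolds and minimal genera cannot distinguish these sums. We use smooth 3-spheres near infinity instead.

The first lemma is an application of Mazur's swindle [Ma], and is probably known to experts.

**Lemma 6.** *Every small exotic $\mathbb R^4$, denoted $R$, contains a compact connected set $K$ that does not lie in the bounded complementary component of any smooth 3-sphere.*

*Proof.* Otherwise $R$ is exhausted by nested compact submanifolds $B_i$ with boundary $S^3$. Cap off $B_1$ and the successive shells with balls, obtaining closed manifolds $\Sigma_1,\Sigma_2,\dots$. Then $R$ is the connected sum of $\mathbb R^4$ with all the $\Sigma_i$, along a locally finite family of balls.

Since $B_i$ embeds in $S^4$, the manifold $\Sigma_1\#\cdots\#\Sigma_i$ is a connected summand of $S^4$. So each $\Sigma_i$ has an inverse $\Sigma_i'$ under connected sum.

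Locally finite connected sums with $\mathbb R^4$ can be reordered arbitrarily and grouped in pairs, by moving the balls along a locally finite family of disjoint arcs. Form the sum of $\mathbb R^4$ with infinitely many copies of every $\Sigma_i$ and every $\Sigma_i'$. Cancelling all summands in pairs gives $\mathbb R^4$. Cancelling all but one copy of each $\Sigma_i$ gives $R$. So $R$ is standard, a contradiction. ∎

Fix such $R$ and $K$. By Theorem 0 we may use any ray in $R$ for end sums. Choose it so that $K$ lies in the interior of the complement $R^\circ$ of its tube. We may enlarge $K$ within $\operatorname{int}R^\circ$.

**Lemma 7.**

(a) *Connected sums and end sums of two small oriented manifolds are small.*

(b) *Let $Y$ be small and oriented, and let $\rho$ be a ray in $\operatorname{int}R^\circ\subset Y\natural R$ that starts in $K$ and is proper in $Y\natural R$. Then every smooth 3-sphere in $(Y\natural R)\setminus K$ has mod 2 intersection number zero with $\rho$.*

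*Proof.* Write $Y_1\natural Y_2=Y_1^\circ\cup_{\mathbb R^3}Y_2^\circ$. Any compact subset lies in an open set
$$\Omega=\operatorname{int}Y_1^\circ\cup\operatorname{int}\Delta\cup\operatorname{int}Y_2^\circ,$$
where $\Delta\subset\mathbb R^3$ is a round ball. The two deleted tubes are half-spaces. Choose in them mirror-image smooth 4-balls meeting $\mathbb R^3$ in $\Delta$. The connected sum $Y_1\#Y_2$ formed with these balls contains $\Omega$ as an open subset.

A compact subset of $Y_1\#Y_2$ lies in $O_1\#O_2$ for some relatively compact open sets $O_i\subset Y_i$. If both $Y_i$ are small, this embeds in $S^4\#S^4=S^4$. That proves (a).

For (b), take $Y_1=Y$ and $Y_2=R$. By the same construction, a neighborhood of the union of the sphere and $\operatorname{int}R^\circ$ embeds in
$$O_1\#R\subset S^4\#R\cong R.$$
By the disk theorem, this embedding can be taken to be the inclusion on $\operatorname{int}R^\circ$. It preserves the intersection number with $\rho$. If that number were odd, the image sphere would enclose $K$, contradicting Lemma 6. ∎

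### The rays

In $S^1\times\mathbb R^3$, let $\beta(s)=(1,(s,0,0))$. Form $X$ by summing with $M_j$ in a small ball near $\beta(j)$. Put
$$p_0=\beta(0),\qquad p_l=\beta(l+\tfrac12),\qquad\lambda_l=S^1\times\{(l+\tfrac12,0,0)\}\qquad(l\ge1).$$
We take the balls disjoint from $\beta$ and from the circles $\lambda_l$. Then
$$\pi_1(X,p_0)=\langle t\rangle*\Pi_1*\Pi_2*\cdots,\qquad \Pi_j=\pi_1M_j,$$
where $t$ is the circle factor. The $\Pi_j$ are indecomposable, since they are noncyclic with nontrivial center. They are pairwise nonisomorphic, by their first Betti numbers.

Choose $1\ne g_j\in\Pi_j$. Let $\gamma_J$ be a smooth embedded ray that follows $\beta$, except that for each $j\in J$ it makes a detour through $M_j$ representing $g_j$. Choose a closed tube $N$ that contains $\gamma_J$ in its interior and misses the summands $M_j$ with $j\notin J$.

The loop that follows $\gamma_J$ to $p_l$, goes around $\lambda_l$, and returns along $\gamma_J$ represents
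$$w_l\,t\,w_l^{-1},\qquad w_l=\prod_{j\in J,\ j\le l}g_j,\tag{4}$$
with the product in increasing order of $j$.

The manifold $R^\circ$ is homeomorphic to $N$ relative to the boundary [CG, §2 and proof of Corollary 5.1]. So $Z_J=X\natural_{\gamma_J}R$ is the topological manifold $X$, with the smooth structure on $N$ replaced by that of $R^\circ$. This proves the last assertion of the theorem. Enlarge $K$ so that it contains $p_0$.

If $J$ and $J'$ differ by a finite set, then $\gamma_J\simeq\gamma_{J'}$, and $Z_J\cong Z_{J'}$ by Theorem 0. It remains to prove the converse.

### The invariant

For compact $L\subset Z_J$, let $\mathcal A(L)$ be the set of those $j$ for which $Z_J\setminus L$ contains a compact connected smooth 4-dimensional submanifold $A$ with $\partial A\cong S^3$ and $\pi_1A\cong\Pi_j$.

**Claim.** *For all sufficiently large $L$, the set $\mathcal A(L)$ is a cofinite subset of $\mathbb N\setminus J$.*

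The claim shows that the diffeomorphism type of $Z_J$ determines $J$ up to a finite set, which finishes the proof.

*Proof of the claim.* For $j\notin J$, the punctured $M_j$ lies smoothly in $Z_J$. All but finitely many of these miss $L$.

Now let $L$ contain $K$ and a loop at $p_0$ representing $t$. Suppose $A$ witnesses $j\in\mathcal A(L)$. We must show $j\notin J$. The sphere $\partial A$ gives a splitting
$$\pi_1(Z_J,p_0)=H*H_A,\qquad H=\pi_1(Z_J\setminus A,p_0),\qquad H_A\cong\Pi_j,$$
and $t\in H$. Choose $l\ge j$ so large that $A$ misses both $\lambda_l$ and the tail of $\gamma_J$ from $p_l$.

*Step 1: the arc of $\gamma_J$ from $p_0$ to $p_l$ is homotopic, relative to its endpoints, into $Z_J\setminus A$.*

The universal covers of $S^1\times\mathbb R^3$ and of each $M_j$ are the standard $\mathbb R^4$. So each compact subset of $\widetilde X$ lies in a finite connected sum of copies of $\mathbb R^4$. By Lemma 7(a), $\widetilde X$ is small.

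The universal cover $\widetilde Z_J$ is obtained from $\widetilde X$ by summing with $R$ along each lift of $N$. Single out one lift, and write $\widetilde Z_J=Y\natural R$, where $Y$ includes all the other summands. A compact subset of $Y$ meets only finitely many of them, so $Y$ is small by Lemma 7(a).

Let $\rho$ be the lift of $\gamma_J$ in the chosen summand. The lifts of $\partial A$ are smooth 3-spheres missing that summand's copy of $K$. By Lemma 7(b), none of them separates the lifts of $p_0$ and $p_l$ on $\rho$.

These spheres are disjoint and locally finite in a simply connected manifold, so their dual graph is a tree. The two points therefore lie in the same component of the complement of all the spheres. A path joining them in that component projects to the required path.

*Step 2: $j\notin J$.*

By Step 1 and (4), $w_ltw_l^{-1}\in H$. Since $1\ne t\in H$, fact (K) gives $w_l\in H$.

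Now compare the two free product decompositions using (K). The indecomposable group $H_A$ lies in a conjugate of some $\Pi_i$. That conjugate is indecomposable and meets the factor $H_A$ nontrivially, so it equals $H_A$. Hence $i=j$. Every $\Pi_i$ with $i\ne j$ is then conjugate into $H$.

Let $q:H*H_A\to H_A$ be the retraction that kills $H$. It kills every $\Pi_i$ with $i\ne j$, and it is injective on $\Pi_j$. If $j\in J$, then $q(w_l)=q(g_j)\ne1$, contradicting $w_l\in H$. Thus $j\notin J$. ∎

Nondiffeomorphic smoothings are nonisotopic. So Theorem D also answers [CG, Question 5.2]: the action of the monoid of exotic $\mathbb R^4$'s on the smoothings of a 4-manifold can depend on the ray, even when its oriented end is fixed.
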